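\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\G}{\mathsf{G}}
\newcommand{\Pw}{\mathfrak{P}}
\newcommand{\cy}{\mathsf{c}}
\newcommand{\dg}{\mathsf{d}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Cl}{\operatorname{Cl}}

\title{Locally Square Cylindric Set Algebras\\ of Infinite Dimension Form a Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In relativized semantics for first-order logic, quantifiers move only within a given set of admissible valuations. Such a set is locally square if every valuation built from the values of an admissible one is again admissible. With $\alpha$ variables, the corresponding algebras form the class $\G_\alpha$. For finite $\alpha$, this class is known to be a variety. For infinite $\alpha$, its equations have been axiomatized, but it has been open whether every algebra satisfying them belongs to $\G_\alpha$. We show that the answer is yes. Moreover, the admissible valuations can always be taken to be those whose values form a clique in a graph. As in the forward logic of information flows, we navigate a graph whose nodes are valuations. We use inertia to split it into components, and give every quantifier step a fresh output that records its inputs. As consequences, we obtain an equational axiomatization of $\G_\alpha$ and a compactness theorem for its logic.
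\end{abstract}

\section*{Introduction}

A semantics for first-order logic is called relativized if it singles out a set of admissible valuations, the \emph{unit}, and lets a quantifier change a variable only when the result is again admissible. Over a database, for instance, one may admit the valuations whose values all occur together in one tuple. Over a social network, one may admit those whose values are people who all know one another. Both units are \emph{locally square}: along with a valuation, they contain every valuation that uses only values of the first.

Locally square units were studied by N\'emeti, who proved that their logic is decidable \cite{nem95}. That work was a starting point for the guarded fragment \cite{abn}. The subsets of a unit form an algebra, with operations for the connectives, the quantifiers and the equalities. When there are $\alpha$ variables, the algebras that can be represented on a locally square unit form the class $\G_\alpha$.

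A basic question about a class of this kind is whether it is a variety, that is, whether membership can be characterized by equations. In every dimension $\alpha\geq 2$, the answer is positive for arbitrary units, for units closed under the assignments $x:=y$, and for disjoint unions of full Cartesian spaces \cite{hmtan,hmt2,at88}. Andr\'eka \cite{and01} gave a finite equational axiomatization of $\G_\alpha$ for finite $\alpha$. For infinite $\alpha$, she axiomatized the equations that are valid in $\G_\alpha$. Whether every model of those equations belongs to $\G_\alpha$ has, to our knowledge, remained open; see \cite{kn19}.

We settle this question, phrasing the proof in terms borrowed from the forward logic of information flows (FLIF) of Aamer, Bogaerts, Surinx, Ternovska and Van den Bussche \cite{flif}. In FLIF, valuations are the nodes of a graph, and expressions describe paths in it. A path obeys a law of \emph{inertia}: the variables it does not write keep their values. Those authors also show how to rewrite any expression so that each step writes a fresh output. The outputs needed by one branch of a union are then padded, in the other branch, with a value that is already available there. Part of our construction resembles this rewriting, with values in place of variables.

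Our results and methods can be summarized as follows.
\begin{enumerate}
\item We prove that $\G_\alpha$ is a variety for every infinite $\alpha$.

\item We prove a stronger representation theorem. Every algebra in this variety can be represented on a \emph{clique unit}, which consists of all valuations whose values form a clique in some graph. The classical representable cylindric algebras are the special case where the graph is a disjoint union of complete graphs.

\item By inertia, a path changes only finitely many variables. So with infinitely many variables, the graph of valuations falls apart into many components. A locally square unit forces all of them to be present, and each must carry its own interpretation of the algebra. The components share their values, and this is where the difficulty lies.

\item We overcome it with one graph of \emph{names}. A name is a fresh output of a quantifier step, adjacent to the inputs of that step. Starting from a valuation with infinitely many values, we show that each component can pad the names created for the others. Starting from a valuation with finitely many values, padding may be impossible, and we evaluate all names together by finite approximations.

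\item It follows that Andr\'eka's equations axiomatize $\G_\alpha$ itself, and that the logic of locally square units is compact. The theorem also holds when finite substitutions are added as operations.
\end{enumerate}

Section~\ref{secpre} fixes notation, and Section~\ref{secgraph} introduces the graph of valuations. Section~\ref{secmain} states the theorem and describes the construction. Its correctness is proved in Section~\ref{secproofs}. Section~\ref{seccons} draws consequences. Sections~\ref{secrel} and~\ref{secconcl} contain related work and concluding remarks.

\section{Preliminaries}\label{secpre}

Throughout, $\alpha$ is an infinite ordinal, whose elements we call \emph{variables}. We write $|\alpha|^+$ for the least cardinal greater than $|\alpha|$. This cardinal is regular, so any $|\alpha|$ ordinals below it have a strict upper bound below it. We use the axiom of choice freely.

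A \emph{valuation} over a set $U$ is a mapping $t:\alpha\to U$. Its set of values is $\ran t$. The valuation $t[i:=u]$ maps $i$ to $u$ and agrees with $t$ elsewhere. We write $t\approx t'$ if $t$ and $t'$ differ on only finitely many variables. Two valuations $p$ and $q$, possibly over different sets, have the \emph{same pattern} if $p(i)=p(j)\Leftrightarrow q(i)=q(j)$ for all variables $i,j$.

A \emph{unit} is a possibly empty set $V$ of valuations over some set $U$. By an \emph{algebra} we mean a Boolean algebra with additional unary operations $\cy_i$ and constants $\dg_{ij}$, for $i,j\in\alpha$. The algebra $\Pw(V)$ consists of all subsets of $V$, with the Boolean set operations and
\[
\cy_iX=\{t\in V\mid t[i:=u]\in X\text{ for some }u\},\qquad
\dg_{ij}=\{t\in V\mid t(i)=t(j)\}.
\]
An algebra is \emph{representable on} $V$ if it embeds into $\Pw(V)$.

A \emph{graph} is undirected and has no loops. A \emph{clique} is a set, finite or infinite, of pairwise adjacent vertices.

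\begin{defi}
A unit $V$ is
\begin{itemize}
\item \emph{weakly square} if $t\in V$, $t'\approx t$ and $\ran t'\subseteq\ran t$ imply $t'\in V$;
\item \emph{locally square} if $t\in V$ and $\ran t'\subseteq\ran t$ imply $t'\in V$;
\item a \emph{clique unit} if it equals $\Cl(N)=\{t\in N^\alpha\mid \ran t\text{ is a clique}\}$ for some graph $N$.
\end{itemize}
The class $\G_\alpha$ consists of the algebras that are representable on a locally square unit.
\end{defi}

Clique units are locally square, and locally square units are weakly square. Equivalently, a locally square unit is a union of Cartesian spaces $Y^\alpha$, which may overlap.

We use Birkhoff's theorem in the following form \cite{bs}. An algebra satisfies all equations valid in a class if and only if it is a homomorphic image of a subalgebra of a product of members of that class.

Whenever we work with a nonempty directed partial order $I$, we fix an ultrafilter on $I$ that contains all sets $\{k\mid k\geq k_0\}$. A statement holds for \emph{almost all} $k$ if the set of $k$ for which it holds is in that ultrafilter.

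\section{The graph of valuations}\label{secgraph}

We view a unit $V$ as a labeled graph. There is an edge labeled $i$ from $t$ to $t[i:=u]$ whenever both valuations are in $V$. Thus $\cy_iX$ is the set of nodes with an $i$-edge into $X$.

By inertia, the endpoints of any path are related by $\approx$. We call the $\approx$-classes of $V$ its \emph{blocks}. In a weakly square unit, one auxiliary variable suffices to connect any two nodes of a block.

\begin{lem}[Path lemma]\label{lempath}
Let $V$ be weakly square, and let $s,t\in V$ agree outside $\{i_1,\dots,i_m\}$. Then there is a path from $s$ to $t$ labeled $i_1,\dots,i_m,i_1,\dots,i_m$.
\end{lem}
\begin{proof}
Take a variable $z$ different from $i_1,\dots,i_m$, so that $s(z)=t(z)$. First assign $s(z)$ to $i_1,\dots,i_m$ in turn. Then assign $t(i_1),\dots,t(i_m)$ to these variables in turn. All valuations visited are in the relation $\approx$ with $s$ and $t$. Those of the first half use only values of $s$, and those of the second half use only values of $t$. So all of them are in $V$.
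\end{proof}

\begin{defi}
An \emph{interpretation} of an algebra $A$ is a pair $(V,g)$, where $V$ is a weakly square unit and $g:A\to\Pw(V)$ is a homomorphism. It \emph{detects} $a\in A$ if $g(a)\neq\emptyset$.
\end{defi}

Interpretations need not be injective. They can be taken apart and put together as follows.

\begin{lem}[Gluing lemma]\label{lemglue}\leavevmode
\begin{enumerate}
\item The map $X\mapsto(X\cap K)_K$ is an isomorphism from $\Pw(V)$ onto the product of the algebras $\Pw(K)$, where $K$ ranges over the blocks of $V$.
\item Suppose every nonzero $a\in A$ is detected by an interpretation $(V_a,g_a)$. Then $A$ is representable on a weakly square unit. If all $V_a$ are locally square, or all are clique units, then this unit can be chosen of the same kind.
\end{enumerate}
\end{lem}
\begin{proof}
The first item holds because no edge leaves a block. For the second, rename values so that different $V_a$ have no values in common, and let $V$ be their union. Then $V$ is of the required kind; for clique units, take the disjoint union of the graphs. No edge joins two different $V_a$, so $b\mapsto\bigcup_a g_a(b)$ is a homomorphism into $\Pw(V)$. It sends nonzero elements to nonempty sets, so it is injective.
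\end{proof}

In particular, $\G_\alpha$ is closed under products: a nonzero element of a product is detected through one of the projections. Clearly, $\G_\alpha$ is also closed under subalgebras. What is at stake is closure under homomorphic images.

\section{Representation on clique units}\label{secmain}

\subsection{Complications}

As we will see, an algebra that satisfies the equations of $\G_\alpha$ is representable on a weakly square unit. A first attempt is to add the missing valuations to that unit and to extend the representation to them. This fails even in simple cases.

\begin{exa}\label{exshift}
Let $\alpha=\omega$, and let $V$ consist of all $t\in\omega^\omega$ that differ from the identity on finitely many variables. Let
\[
X=\{t\in V\mid t(0)\neq t(j)\text{ for all }j\geq1\}.
\]
Suppose $t$ agrees with the identity outside $\{0,\dots,m\}$. Then $t(1),\dots,t(m)$ miss some $u\leq m$, and $t[0:=u]\in X$. Hence
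\begin{equation}\label{eqfresh}
\cy_0X=1\qquad\text{and}\qquad X\cap\dg_{0j}=0\quad\text{for all }j\geq1.
\end{equation}
The least locally square unit containing $V$ is $\omega^\omega$. It contains a valuation that uses up all values on the variables $j\geq 1$. So no subset of $\omega^\omega$ satisfies \eqref{eqfresh}, and there is no homomorphism at all from $\Pw(V)$ to $\Pw(\omega^\omega)$.
\end{exa}

Thus new blocks demand new values. For a single Cartesian space, one can enlarge the set of values and admit all valuations over the larger set. In general this is not allowed, as the algebra may forbid certain values from occurring together. We then have to decide which values a new value may accompany. A decision taken for one block is imposed on other blocks that use the same values, including the block we started from.

One would like those other blocks simply to tolerate the newcomer. But that is not always possible either.

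\begin{exa}\label{extwo}
The algebra $\Pw(\{0,1\}^\alpha)$ satisfies $\dg_{01}\cup\dg_{02}\cup\dg_{12}=1$. In any of its interpretations, no valuation has three different values. A valuation that already has two values can therefore accept no further one.
\end{exa}

We will see that the obstacle of Example~\ref{extwo} disappears as soon as we start from a valuation with infinitely many values.

\subsection{Statement of the theorem}

\begin{thm}\label{main}
Let $\alpha$ be infinite. For every algebra $A$, the following are equivalent:
\begin{enumerate}
\item $A$ satisfies all equations that are valid in $\G_\alpha$;
\item $A$ is representable on a weakly square unit;
\item $A$ belongs to $\G_\alpha$;
\item $A$ is representable on the clique unit of a graph with at most $|A|^{|\alpha|}$ vertices.
\end{enumerate}
In particular, $\G_\alpha$ is a variety.
\end{thm}

The theorem rests on two propositions. The first follows by a standard ultraproduct argument. The second is the main step.

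\begin{prop}\label{prophom}
If $B$ is representable on a weakly square unit, then so is every homomorphic image of $B$.
\end{prop}

\begin{prop}\label{proptrans}
Let $(V,g)$ be an interpretation of $A$, and let $s\in V$. Then there are a graph $N'$ with at most $|A|^{|\alpha|}$ vertices and an interpretation $(\Cl(N'),g')$ of $A$, such that $s\in\Cl(N')$ and
\[
s\in g'(a)\iff s\in g(a)\qquad\text{for all }a\in A.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
The implications $(4)\Rightarrow(3)\Rightarrow(1)$ are immediate.

Assume (1). Since $\G_\alpha$ is closed under products and subalgebras, Birkhoff's theorem shows that $A$ is a homomorphic image of a member of $\G_\alpha$. Proposition~\ref{prophom} then gives (2).

Assume (2), and let $g:A\to\Pw(V)$ be an embedding with $V$ weakly square. For each nonzero $a\in A$, apply Proposition~\ref{proptrans} to some $s\in g(a)$. This yields an interpretation on a clique unit that detects $a$. Gluing these interpretations gives (4), because $|A|\cdot|A|^{|\alpha|}=|A|^{|\alpha|}$.
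\end{proof}

\subsection{The graph of names}\label{secnames}

Fix $A$, $(V,g)$ and $s$ as in Proposition~\ref{proptrans}. Since $V$ is nonempty, $|A|\geq2$. We create a fresh output for every request of the form ``starting from $t$, change variable $i$ so as to reach $b$''.

\begin{defi}
We define \emph{names}, their \emph{stages} $\xi<|\alpha|^+$, and adjacency, by recursion on the stage.
\begin{itemize}
\item The names of stage $0$, called \emph{initial}, are the elements of $\ran s$. They are regarded as distinct from all tuples below.
\item The names of stage $\xi>0$ are the tuples $n=(\xi,t,i,b)$, where $i\in\alpha$, $b\in A$, and $t$ is a valuation whose values form a clique of names of stages less than $\xi$. The set of \emph{inputs} of $n$ is
\[
\In(n)=\{t(j)\mid j\neq i\}.
\]
\item Two distinct names are adjacent if both are initial, or if one is an input of the other.
\end{itemize}
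We denote the resulting graph by $N$.
\end{defi}

Note that $s\in\Cl(N)$. We will use three properties of this graph.
\begin{description}
\item[(N1)] If $n$ is not initial, $m$ is adjacent to $n$, and the stage of $m$ is at most that of $n$, then $m\in\In(n)$. This holds because inputs have strictly smaller stages.
\item[(N2)] Let $t\in\Cl(N)$, $i\in\alpha$ and $b\in A$. For all sufficiently large $\xi<|\alpha|^+$, the tuple $n=(\xi,t,i,b)$ is a name, and $t[i:=n]\in\Cl(N)$. Indeed, the stages of the values of $t$ are bounded below $|\alpha|^+$, and $\In(n)\cup\{n\}$ is a clique.
\item[(N3)] There are at most $\kappa=|A|^{|\alpha|}$ names. Since $\kappa^{|\alpha|}=\kappa\geq|\alpha|^+$, this bound holds for each stage by induction, and then for their union.
\end{description}

\begin{proof}[Proof sketch of Proposition~\ref{proptrans}]
Suppose first that $\ran s$ is infinite. We take $N'=N$ and interpret each block of $\Cl(N)$ separately. Within a block, a name created for that block is evaluated to a value that fulfills its request, if a new value can do so. Other names are padded with values that may be inserted anywhere. Such values exist in an ultrapower: they behave like the values that $s$ gives to variables which no path ever writes. The details are in Section~\ref{secinf}.

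Now suppose that $\ran s$ is finite. Then $s$ has infinitely many variables that merely repeat a value. We use them to store finite parts of arbitrary valuations of names. This lets us evaluate any finite set of names in $V$, consistently for all blocks. We pass to the limit, and let $N'$ consist of the names that remain distinct from their inputs. The details are in Section~\ref{secfin}.
\end{proof}

\section{Correctness proofs}\label{secproofs}

Several times we must check that a map $g'$ into some $\Pw(V')$ is a homomorphism. We refer to the inclusion $\cy_ig'(b)\subseteq g'(\cy_ib)$ as \emph{soundness}, and to the reverse inclusion as \emph{completeness}.

\subsection{Limits of valuations}

Let $(V,g)$ be an interpretation of an algebra $B$, where $V$ is a unit over $U$. Let $(r^k)_{k\in I}$ be a family of members of $V$, indexed by a directed order. Let $U^*$ be the ultrapower of $U$, and fix a representative $(u_k)_{k\in I}$ for each $u\in U^*$.

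The \emph{limit} of the family is the valuation $q$ over $U^*$ for which $q(j)$ is the class of $(r^k(j))_k$. For a valuation $t\approx q$ over $U^*$, define valuations $t^k$ over $U$ by
\[
t^k(j)=\begin{cases} r^k(j)&\text{if }t(j)=q(j),\\ t(j)_k&\text{otherwise.}\end{cases}
\]
Then $q^k=r^k$, and the family $(t^k(j))_k$ always represents $t(j)$. Moreover, if $t(j)=t'(j)$, then $t^k(j)=t'^k(j)$ for all $k$. Hence, if $(w_k)_k$ represents $u$, then
\begin{equation}\label{eqstep}
(t[i:=u])^k=t^k[i:=w_k]\qquad\text{for almost all }k.
\end{equation}
Define
\begin{align*}
H&=\{t\approx q\mid t^k\in V\text{ for almost all }k\},\\
g^*(b)&=\{t\approx q\mid t^k\in g(b)\text{ for almost all }k\}.
\end{align*}

\begin{lem}[Limit lemma]\label{lemlimit}
The pair $(H,g^*)$ is an interpretation of $B$, and $q\in H$. Moreover, $q\in g^*(b)$ if and only if $r^k\in g(b)$ for almost all $k$.
\end{lem}
\begin{proof}
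The claims about $q$ follow from $q^k=r^k$.

To see that $H$ is weakly square, let $t\in H$ and $t'\approx t$ with $\ran t'\subseteq\ran t$. For each of the finitely many $i$ with $t'(i)\neq t(i)$, choose $j$ with $t'(i)=t(j)$. Then $t'^k(i)=t^k(j)$ for almost all $k$. On the other variables, $t'^k$ and $t^k$ agree. So for almost all $k$ we have $t^k\in V$, $t'^k\approx t^k$ and $\ran t'^k\subseteq\ran t^k$. This gives $t'\in H$.

The Boolean operations are preserved because we use an ultrafilter. The diagonals are preserved because $t(i)=t(j)$ if and only if $t^k(i)=t^k(j)$ for almost all $k$.

For soundness, let $t\in H$ and $t[i:=u]\in g^*(b)$. By \eqref{eqstep}, for almost all $k$ we have $t^k\in V$ and $t^k[i:=u_k]\in g(b)$, and so $t^k\in g(\cy_ib)$.

For completeness, let $t\in g^*(\cy_ib)$. Choose $w_k\in U$ such that $t^k[i:=w_k]\in g(b)$ for almost all $k$. If $u$ is the class of $(w_k)_k$, then $t[i:=u]\in g^*(b)$ by \eqref{eqstep}.
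\end{proof}

\subsection{From homomorphic images to weakly square units}

\begin{proof}[Proof of Proposition~\ref{prophom}]
We may assume that $B$ is a subalgebra of $\Pw(V)$, with $V$ weakly square. Let $f:B\to A$ be a surjective homomorphism, and let $a\in A$ be nonzero. By the gluing lemma, it suffices to detect $a$.

The set $J=\{X\in B\mid f(X)=0\}$ is closed under finite unions, so it is directed by inclusion. It is also closed under each $\cy_i$, because $\cy_i0=0$ holds in $A$. Choose $Y\in B$ with $f(Y)=a$. No member of $J$ contains $Y$, so we can choose $r^X\in Y-X$ for each $X\in J$.

Apply the limit lemma to this family, with $g$ the inclusion map. Then $q\in g^*(Y)$. Also $q\notin g^*(X)$ for every $X\in J$, because $r^{X'}\notin X$ whenever $X'\supseteq X$.

We claim that $g^*(X)$ is empty for every $X\in J$. Suppose $t\in g^*(X)$. Since $t\approx q$, the path lemma gives variables $i_1,\dots,i_m$ with
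\[
q\in \cy_{i_1}\cdots\cy_{i_m}\cy_{i_1}\cdots\cy_{i_m}\,g^*(X)
=g^*(\cy_{i_1}\cdots\cy_{i_m}\cy_{i_1}\cdots\cy_{i_m}X).
\]
The last argument of $g^*$ belongs to $J$, which is a contradiction.

If $f(X)=f(X')$, then the symmetric difference of $X$ and $X'$ is in $J$, so $g^*(X)=g^*(X')$. Hence $g^*$ factors through $f$. The resulting interpretation of $A$ detects $a$.
\end{proof}

\subsection{From a valuation of infinite range to a clique unit}\label{secinf}

Here we prove Proposition~\ref{proptrans} when $\ran s$ is infinite. We first provide the values used for padding.

\begin{defi}
A set $C$ is a \emph{reserve} for a unit $H$ if $t[i:=c]\in H$ for all $t\in H$, $i\in\alpha$ and $c\in C$.
\end{defi}

If $H$ is weakly square and has reserve $C$, then
\begin{equation}\label{eqreserve}
r\in H,\quad r'\approx r,\quad \ran r'\subseteq\ran r\cup C\qquad\Longrightarrow\qquad r'\in H.
\end{equation}
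To see this, let $r''$ agree with $r'$ on the variables $i$ with $r'(i)\in\ran r$, and with $r$ elsewhere. Then $r''\in H$ because $H$ is weakly square. We obtain $r'$ from $r''$ by finitely many assignments of values from $C$.

\begin{lem}[Reserve lemma]\label{lemreserve}
For every valuation $p$, there are an interpretation $(H,g^*)$ of $A$, a valuation $q\in H$ with the same pattern as $p$, and a reserve $C$ for $H$ with $|C|=|\alpha|^+$. If $p=s$, we can also ensure that $q\in g^*(a)\Leftrightarrow s\in g(a)$ for all $a\in A$.
\end{lem}
\begin{proof}
Let $I$ consist of the pairs $k=(\Gamma,L)$ of finite sets $\Gamma\subseteq\alpha$ and $L\subseteq|\alpha|^+$, ordered by componentwise inclusion. Since $\ran s$ is infinite, we can choose a valuation $r^k$ over $\ran s$ that agrees with $s$ outside $\Gamma$ and satisfies
\[
r^k(i)=r^k(j)\iff p(i)=p(j)\qquad\text{for }i,j\in\Gamma.
\]
If $p=s$, we choose $r^k=s$. All $r^k$ belong to $V$, because $V$ is weakly square. The limit lemma yields $(H,g^*)$ and a valuation $q$ with the same pattern as $p$. It also yields the last claim.

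It remains to find the reserve. The valuation $s$ takes infinitely many values outside $\Gamma$. So we can choose variables $z^k_\lambda\notin\Gamma$, for $\lambda\in L$, such that the values $s(z^k_\lambda)$ are pairwise distinct. For fixed $\lambda<|\alpha|^+$, the variable $z^k_\lambda$ is defined for almost all $k$. Let $c_\lambda$ be the class of $(s(z^k_\lambda))_k$. These classes are pairwise distinct.

Let $t\in H$ and $i\in\alpha$. For almost all $k$, the set $\Gamma$ contains all variables on which $t$ and $q$ differ, and therefore
\[
t^k(z^k_\lambda)=r^k(z^k_\lambda)=s(z^k_\lambda).
\]
So for almost all $k$, the valuation $t^k[i:=s(z^k_\lambda)]$ uses only values of $t^k$, and belongs to $V$. By \eqref{eqstep}, $t[i:=c_\lambda]\in H$. Thus $C=\{c_\lambda\mid\lambda<|\alpha|^+\}$ is a reserve.
\end{proof}

Now let $K$ be any block of $\Cl(N)$. Choose $p\in K$, taking $p=s$ if $s\in K$. Let $(H,g^*)$, $q$ and $C$ be given by the reserve lemma. Choose $\delta<|\alpha|^+$ greater than the stages of all values of $p$.

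\paragraph{Evaluating the names.}
We define a mapping $h$ on all names, by recursion on the stage.
\begin{enumerate}
\item[(a)] Put $h(p(j))=q(j)$ for all $j$. This is well defined and injective on $\ran p$, because $p$ and $q$ have the same pattern.
\item[(b)] Map the initial names outside $\ran p$ injectively into $C-\ran q$.
\item[(c)] Call $n=(\xi,t,i,b)$ \emph{productive} if $\xi\geq\delta$, $t\in K$, and there is a value $w\notin h(\In(n))$ with $(h\circ t)[i:=w]\in g^*(b)$. In that case, let $h(n)$ be such a $w$.
\item[(d)] For every remaining name $n$, choose $h(n)$ in $C-(\ran q\cup h(\In(n)))$.
\end{enumerate}
In (c), the values of $t$ have smaller stages than $n$, so $h\circ t$ is already defined. Also, productive names lie outside $\ran p$, so (a) and (c) do not conflict. The choices in (b) and (d) are possible because $|C|>|\alpha|$.

Define
\[
g_K(b)=\{t\in K\mid h\circ t\in g^*(b)\}.
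\]
We verify that $g_K$ is a homomorphism from $A$ to $\Pw(K)$.

\paragraph{Boolean operations.}
It suffices to show that $h\circ t\in H$ for every $t\in K$. Since $t\approx p$, we have $h\circ t\approx q$. For the same reason, $\ran t$ contains only finitely many productive names.

If it contains none, then $\ran(h\circ t)\subseteq\ran q\cup C$, and \eqref{eqreserve} applies with $r=q$.

Otherwise, let $n=(\xi,t_0,i,b)$ be a productive name in $\ran t$ of largest stage. Put $r=(h\circ t_0)[i:=h(n)]$. Then
\[
r\in g^*(b)\subseteq H,\qquad r\approx q,\qquad \ran r=h(\In(n))\cup\{h(n)\}.
\]
Every other $m\in\ran t$ is adjacent to $n$. If its stage is at most $\xi$, then $m\in\In(n)$ by (N1), so $h(m)\in\ran r$. If its stage exceeds $\xi$, then $m$ is not initial, not in $\ran p$, and not productive. So rule (d) applies, and $h(m)\in C$. Hence $\ran(h\circ t)\subseteq\ran r\cup C$, and \eqref{eqreserve} gives $h\circ t\in H$.

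\paragraph{Diagonals.}
It now suffices to show that $h(m)\neq h(n)$ for adjacent names $m$ and $n$. If both are initial, or both are in $\ran p$, this follows from (a) and (b).

Otherwise, we may assume that $m\in\In(n)$. If $n\notin\ran p$, then $h(n)\notin h(\In(n))$ by (c) or (d). If $n\in\ran p$, then $m\notin\ran p$, and the stage of $m$ is below $\delta$. So $m$ falls under (b) or (d). Then $h(m)\notin\ran q$, whereas $h(n)\in\ran q$.

\paragraph{Soundness.}
Let $t\in K$ and $t[i:=n]\in g_K(b)$. Then $h\circ t\in H$ and $(h\circ t)[i:=h(n)]\in g^*(b)$. Hence $h\circ t\in g^*(\cy_ib)$, that is, $t\in g_K(\cy_ib)$.

\paragraph{Completeness.}
Let $t\in g_K(\cy_ib)$. Then there is a value $w$ with $(h\circ t)[i:=w]\in g^*(b)$. If $w=h(t(j))$ for some $j\neq i$, then $t[i:=t(j)]$ belongs to $g_K(b)$.

Otherwise, use (N2) to choose a name $n=(\xi,t,i,b)$ with $\xi\geq\delta$. The value $w$ shows that $n$ is productive. We have $t[i:=n]\in K$, and
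\[
h\circ(t[i:=n])=(h\circ t)[i:=h(n)]\in g^*(b).
\]
In both cases, $t\in\cy_ig_K(b)$.

\medskip
By the first part of the gluing lemma, $g'(b)=\bigcup_Kg_K(b)$ defines a homomorphism from $A$ to $\Pw(\Cl(N))$. In the block of $s$, we have $h\circ s=q$. Hence
\[
s\in g'(a)\iff q\in g^*(a)\iff s\in g(a).
\]
Together with (N3), this proves Proposition~\ref{proptrans} when $\ran s$ is infinite.\qed

\subsection{From a valuation of finite range to a clique unit}\label{secfin}

Now assume that $\ran s$ is finite. By the first part of the gluing lemma, we may replace $V$ by the block of $s$.

Let $R$ be the set of values that $s$ takes infinitely often. This set is nonempty; fix $e\in R$. Only finitely many variables are mapped by $s$ outside $R$, and every member of $V$ has all of $R$ among its values.

Call a set $Y$ \emph{admissible} if $Y\subseteq\ran r$ for some $r\in V$. If $Y$ is admissible, then so is $Y\cup R$. Since $V$ is a weakly square block,
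\begin{equation}\label{eqadm}
r\approx s\ \text{ and }\ \ran r\text{ is admissible}\qquad\Longrightarrow\qquad r\in V.
\end{equation}

\paragraph{Finite approximations.}
Let $I$ consist of the pairs $k=(\Gamma,L)$, where $\Gamma$ is a finite set of variables and $L$ is a finite set of names that contains all initial names. Order $I$ by componentwise inclusion.

Choose a member $p_K$ of each block $K$ of $\Cl(N)$. For each $K$ and each $k=(\Gamma,L)$, choose a finite set $\Gamma_{K,k}$ of variables such that:
\begin{enumerate}
\item[(i)] $\Gamma_{K,k}$ contains $\Gamma$ and all variables that $s$ maps outside $R$;
\item[(ii)] if a name in $L$ is the value of $p_K$ at some variable outside $\Gamma$, then it is also the value of $p_K$ at some variable in $\Gamma_{K,k}-\Gamma$.
\end{enumerate}
This is possible because $L$ is finite.

For each $k$, we will define a mapping $h_k$ from names to values. Once $h_k$ is defined on the values of some $t\in K$, we put
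\[
t^k(j)=\begin{cases}h_k(t(j))&\text{if }j\in\Gamma_{K,k},\\ s(j)&\text{otherwise.}\end{cases}
\]
This notation is local to the present subsection. The mapping $h_k$ is defined by recursion on the stage.
\begin{itemize}
\item If $n$ is initial, then $h_k(n)=n$.
\item Let $n=(\xi,t,i,b)$ with $t$ in block $K$. Suppose that $n\in L$, that $i\in\Gamma$, that $t$ agrees with $p_K$ outside $\Gamma$, and that $t^k[i:=w]\in g(b)$ for some $w$. Then let $h_k(n)$ be such a $w$.
\item In all other cases, put $h_k(n)=e$.
\end{itemize}
In particular, $h_k(n)=e$ for all $n\notin L$.

Since $t$ and $t[i:=n]$ lie in the same block whenever both are in $\Cl(N)$, we have, for such valuations,
\begin{equation}\label{eqstepfin}
(t[i:=n])^k=t^k[i:=h_k(n)]\qquad\text{if }i\in\Gamma.
\end{equation}

We next observe that the approximation loses no inputs. If $t\in K$ agrees with $p_K$ outside $\Gamma$, and $i\in\Gamma$, then
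\begin{equation}\label{eqinputs}
\{t^k(j)\mid j\neq i\}=\{h_k(t(j))\mid j\neq i\}\cup R.
\end{equation}
By (i), the values of $t^k$ outside $\Gamma_{K,k}$ are exactly the elements of $R$. This gives the inclusion from left to right, and shows that $R$ is contained in the left-hand side. Now let $j\neq i$. There are three cases.
\begin{itemize}
\item If $t(j)\notin L$, then $h_k(t(j))=e\in R$.
\item If $j\in\Gamma$, then $h_k(t(j))=t^k(j)$.
\item If $t(j)\in L$ and $j\notin\Gamma$, then (ii) gives $j'\in\Gamma_{K,k}-\Gamma$ with $t(j')=t(j)$. Here $j'\neq i$, and $h_k(t(j))=t^k(j')$.
\end{itemize}
This proves \eqref{eqinputs}.

\begin{lem}\label{lemapprox}
For every $k\in I$ and every clique $Y$ of $N$, the set $h_k(Y)$ is admissible. Consequently, $t^k\in V$ for all $t\in\Cl(N)$.
\end{lem}
\begin{proof}
Let $Y_0=\{n\in Y\mid h_k(n)\notin R\}$. This is a subset of $L$, so it is finite. If all its members are initial, then $h_k(Y)\subseteq\ran s$.

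Otherwise, let $n=(\xi,t,i,b)$ be a member of $Y_0$ of largest stage. By (N1), all other members of $Y_0$ are inputs of $n$. Since $h_k(n)\neq e$, the second rule was used for $n$. Hence $r=t^k[i:=h_k(n)]$ belongs to $g(b)\subseteq V$, and \eqref{eqinputs} applies. We obtain
\[
\ran r=h_k(\In(n))\cup R\cup\{h_k(n)\}\supseteq h_k(Y).
\]

For the second claim, note that $t^k\approx s$ and $\ran t^k\subseteq h_k(\ran t)\cup R$. Now apply \eqref{eqadm}.
\end{proof}

\paragraph{Selecting the names.}
We define \emph{live} names by recursion on the stage. Initial names are live. Any other name $n$ is live if, for each $m\in\In(n)$, the name $m$ is live and $h_k(n)\neq h_k(m)$ for almost all $k$.

Let $N'$ be the subgraph of $N$ induced by the live names. Define
\[
g'(b)=\{t\in\Cl(N')\mid t^k\in g(b)\text{ for almost all }k\}.
\]
We verify that $g'$ is a homomorphism from $A$ to $\Pw(\Cl(N'))$.

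\paragraph{Boolean operations.}
These are preserved because $t^k\in V$ for all $k$, by Lemma~\ref{lemapprox}, and because we use an ultrafilter.

\paragraph{Diagonals.}
Let $t\in\Cl(N')$. For almost all $k$, we have $t^k(i)=h_k(t(i))$ and $t^k(j)=h_k(t(j))$. If $t(i)=t(j)$, these values are equal. Otherwise, $t(i)$ and $t(j)$ are adjacent live names. Then either both are initial, or one is an input of the other. In both cases, their images under $h_k$ differ for almost all $k$.

\paragraph{Soundness.}
Let $t\in\Cl(N')$ and $t[i:=n]\in g'(b)$. By \eqref{eqstepfin}, $t^k[i:=h_k(n)]\in g(b)$ for almost all $k$. Since $t^k\in V$, we get $t^k\in g(\cy_ib)$ for almost all $k$.

\paragraph{Completeness.}
Let $t\in g'(\cy_ib)$, and use (N2) to choose a name $n=(\xi,t,i,b)$. Each of the four conditions in the second rule for $h_k(n)$ holds for almost all $k$. Hence
\[
t^k[i:=h_k(n)]\in g(b)\qquad\text{for almost all }k.
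\]
If $n$ is live, then $t[i:=n]\in\Cl(N')$, and \eqref{eqstepfin} gives $t[i:=n]\in g'(b)$.

Suppose $n$ is not live. Its inputs are values of $t$, so they are live. Thus there is an input $m$ such that $h_k(n)=h_k(m)$ for almost all $k$. Then $t[i:=m]\in\Cl(N')$, and \eqref{eqstepfin} gives $t[i:=m]\in g'(b)$. In both cases, $t\in\cy_ig'(b)$.

\medskip
Finally, $s\in\Cl(N')$, and $s^k=s$ for all $k$, because $h_k$ fixes the initial names. Hence $s\in g'(a)$ if and only if $s\in g(a)$. Together with (N3), this completes the proof of Proposition~\ref{proptrans}, and thus of Theorem~\ref{main}.\qed

\section{Consequences}\label{seccons}

For infinite $\alpha$, Andr\'eka \cite{and01} gives an explicit set of equations whose equational consequences are exactly the equations valid in $\G_\alpha$. Call this set $\Sigma_\alpha$. Theorem~\ref{main} turns her result into a representation theorem.

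\begin{cor}
An algebra belongs to $\G_\alpha$ if and only if it satisfies $\Sigma_\alpha$. In particular, $\G_\alpha$ is closed under homomorphic images and ultraproducts.
\end{cor}

We can read algebraic terms as formulas, and their indeterminates as predicate symbols. A \emph{locally square model} consists of a locally square unit $V$ and a subset of $V$ for each predicate symbol. A formula $\varphi$ \emph{holds} in the model if its value in $\Pw(V)$ is all of $V$.

\begin{cor}[Compactness]
Suppose $\varphi$ holds in all locally square models in which a set $\Phi$ of formulas holds. Then the same is true for some finite subset of $\Phi$.
\end{cor}
\begin{proof}
Regard the predicate symbols as constants. By Theorem~\ref{main}, the hypothesis says that $\varphi=1$ is a first-order consequence of the equations valid in $\G_\alpha$ together with the equations $\psi=1$ for $\psi\in\Phi$. Apply the compactness theorem of first-order logic.
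\end{proof}

A \emph{finite substitution} is a mapping $\tau:\alpha\to\alpha$ that moves only finitely many variables. On a weakly square unit $V$, it defines the operation $\mathsf s_\tau X=\{t\in V\mid t\circ\tau\in X\}$.

\begin{cor}
Theorem~\ref{main} remains true if the operations $\mathsf s_\tau$, for all finite substitutions $\tau$, are added to the signature.
\end{cor}
\begin{proof}
Blocks are closed under $t\mapsto t\circ\tau$, so the gluing lemma is unaffected. In the limit lemma and in Section~\ref{secfin}, we have $(t\circ\tau)^k=t^k\circ\tau$ for almost all $k$, since only finitely many variables are moved. In Section~\ref{secinf}, we have $h\circ(t\circ\tau)=(h\circ t)\circ\tau$. So all homomorphisms that we construct also preserve $\mathsf s_\tau$.
\end{proof}

\begin{rem}
The bound $|A|^{|\alpha|}$ in Theorem~\ref{main} cannot be lowered to $|A|+|\alpha|$. Let $\alpha=\omega$, and let $A$ be the countable algebra generated by the set $X$ of Example~\ref{exshift}. Consider any representation of $A$ on a clique unit. Every nonempty countable clique is the set of values that some valuation in the unit takes on the variables $j\geq1$. By \eqref{eqfresh}, the clique can then be extended by a further vertex. Unions of chains of cliques are cliques, so the graph contains an uncountable clique.
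\end{rem}

\section{Related Work}\label{secrel}

The closest earlier result is Andr\'eka's \cite{and01}, which settles finite dimensions and describes the variety generated by $\G_\alpha$ in infinite dimensions. Theorem~\ref{main} shows that no passage to the generated variety is needed. The proof does not depend on her axioms, or on N\'emeti's decidability theorem \cite{nem95}. Khaled and N\'emeti \cite{kn19} study the free algebras of $\G_\alpha$ and of its neighbors in infinite dimensions.

Several representation theorems are known for larger classes of units. N\'emeti proved that arbitrary units yield a variety; see \cite{hmtan,hmt2}. The Resek--Thompson theorem axiomatizes the case of units closed under the assignments $x:=y$ \cite{at88}. Ferenczi \cite{fer12} obtained representation theorems for signatures with substitution operations. Banerjee and Khaled \cite{bk18} treat arbitrary units without diagonals. In the first two settings, a union of blocks of a unit is again a unit of the same kind. Locally square units lack this property, which is why we must interpret blocks that we did not ask for.

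For disjoint unions of Cartesian spaces, the passage from single blocks to full spaces is classical, and is done with ultrapowers \cite{hmtan,hmt2}. Our limit lemma and Proposition~\ref{prophom} are adaptations of that technique, and we claim no novelty for them. Counting arguments like the one in Example~\ref{exshift} are also familiar from that setting. Adding a fresh witness for every request is the step-by-step method of algebraic logic \cite{at88,hh97}. The resulting tree-like structures resemble the unravellings used for guarded logics \cite{abn,gra99}. What is new here is that one graph of witnesses is made to serve all blocks at once.

From Aamer et al.\ \cite{flif} we take the navigational view of valuations and the use of inertia. Their translation into io-disjoint form renames outputs apart and pads the intermediate outputs of one branch in the other branch. Rules (c) and (d) of Section~\ref{secinf} resemble these two steps. Their paper concerns query evaluation under limited access patterns and does not consider representation problems. We use none of its theorems.

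\section{Conclusion}\label{secconcl}

We have shown that $\G_\alpha$ is a variety for every infinite $\alpha$. Weakly square units, locally square units and clique units all represent the same algebras. Hence so does every class of units that contains the clique units and consists of weakly square ones.

Our construction treats blocks separately, which is possible because all operations considered obey inertia. Substitutions that move infinitely many variables connect different blocks, and our method does not cover them as operations. It would also be interesting to determine how many values are needed for a representation on a locally square unit that is not required to be a clique unit.

\end{document}
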